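\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sig}{\mathsf{Sig}}
\newcommand{\Str}{\mathsf{Str}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\isEquiv}{\mathsf{isEquiv}}
\newcommand{\Split}{\mathsf{Split}}
\newcommand{\SSE}{\mathsf{SSEquiv}}
\newcommand{\SE}{\mathsf{SEquiv}}
\newcommand{\idtosse}{\mathsf{idtosse}}
\newcommand{\idtoeqv}{\mathsf{idtoeqv}}
\newcommand{\idtoindisc}{\mathsf{idtoindisc}}
\newcommand{\sse}{\twoheadrightarrow}
\newcommand{\df}{\mathrel{:\equiv}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
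\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Univalence Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Univalence Principle of Ahrens, North, Shulman, and Tsementzis says that identifications and equivalences coincide for the univalent structures of any functorial signature.
We give a short proof in the same generality, including the variant in which only the source is univalent.
The original proof rests on a two-dimensional diagram chase, which verifies the coherence condition in the definition of indiscernibility.
We show that this condition need not be verified: any identification of the relevant structures, coherent or not, yields an indiscernibility by one transport.
The principle then follows by contracting a total space.
\end{abstract}

\maketitle

\section{Introduction}

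\subsection{From categories to structures}

Why should an equivalence of univalent structures be an identification?
The underlying reason is this:
\begin{quote}
\it A morphism that changes nothing at the higher ranks cannot merge elements of a univalent structure.
\end{quote}
For categories the argument is familiar.
A fully faithful functor reflects isomorphisms, so if its domain is univalent, objects with identified images are identified.
If the functor also has a section on objects, it is therefore invertible on objects, and the univalence axiom applies.

Ahrens, North, Shulman, and Tsementzis \cite{UP} extended this conclusion to \emph{functorial signatures}, which describe higher categories of finite dimension as well as higher-order structures such as topological spaces.
The part of isomorphism is played by a type $a\asymp b$ of \emph{indiscernibilities}, and a structure is \emph{univalent} if these agree with identifications at every rank.
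A morphism is a \emph{split-surjective equivalence}, $M\sse N$, if it comes with a section at every rank.
It is an \emph{equivalence}, $M\simeq N$, if it comes with sections up to indiscernibility.
Our purpose is to reprove their main result \cite[Theorems~17.6 and~17.11]{UP}.

\begin{theorem}[Proved below as Theorems~\ref{thm:split} and~\ref{thm:main}]\label{thm:intro}
Let $M$ and $N$ be structures for a functorial signature of any height, with $M$ univalent.
\begin{enumerate}
\item The canonical map $(M=N)\to(M\sse N)$ is an equivalence.
\item If $N$ is univalent too, the canonical map $(M=N)\to(M\simeq N)$ is an equivalence.
\end{enumerate}
\end{theorem}

\subsection{Indiscernibility and coherence}

To compare elements $a$ and $b$ of $M$, one adjoins a new element, the \emph{joker}, that behaves like $a$ or like $b$.
This gives two structures $\partial_aM$ and $\partial_bM$.
An indiscernibility is an identification $\partial_aM=\partial_bM$ together with a coherence: a proof that it becomes reflexivity when the joker is deleted.
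Constructing such a coherence is the hard step in \cite{UP}.

We avoid that step as follows.
Deleting the joker from $\partial_bM$ gives back the higher ranks of $M$, so the whole type $a\asymp b$, coherence included, can be written as a function of $\partial_bM$.
We can therefore transport the identity indiscernibility $a\asymp a$ along \emph{any} identification $\partial_aM=\partial_bM$, and the result is an indiscernibility $a\asymp b$ (Lemma~\ref{lem:key}).

\subsection{Comparison to earlier work}

The principle was proved for set-level structures in \cite{CD} and \cite[\S9.8]{HoTT}, and for categories in \cite{AKS}.
Tsementzis \cite{Tse} treated signatures of height $3$ in Makkai's FOLDS \cite{Mak}.
The general theory is due to \cite{HSIP,UP}.
Particular cases have also been proved directly, recently for unital magmoids \cite{Szi}, but we know of no other proof of the general theorem.

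The proof in \cite{UP} has four steps:
\begin{enumerate}
\item[(a)] identifications are shown to be levelwise equivalences, by comparing transport with pullback (Proposition~15.8);
\item[(b)] indiscernibilities are reflected along suitable morphisms, by pasting identifications between identifications (Lemma~17.5);
\item[(c)] levelwise and split-surjective equivalences are compared, by constructing mutually inverse maps (Theorem~17.6);
\item[(d)] split-surjective equivalences are compared with equivalences (Lemma~17.10).
\end{enumerate}
Here the transport just described replaces (b), and no two-dimensional path algebra remains.
One contractibility calculation replaces the two inductions (a) and (c), so levelwise equivalences of structures are never introduced.
We keep the easy step (d), and from (c) the idea of using a section to invert a cancellable map.

All the definitions are those of \cite{UP}, but none of its results is assumed.
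Contracting a total space is a standard way to characterize identity types; see \cite[\S11]{Rij}.
Lemma~\ref{lem:key} is a relative of the haecceity argument recalled in \cite[\S1.3]{UP}, and of the classical fact that a fibration with a section has trivial connecting map.
What we believe to be new is its use to dispose of the coherence.

\subsection{Structure of this paper}

Sections~\ref{sec:2ltt} and~\ref{sec:sig} recall the type theory and the definition of structures.
The argument itself consists of two lemmas in Section~\ref{sec:indisc} and two short inductions in Section~\ref{sec:up}.

\section{Two-level type theory}\label{sec:2ltt}

We use two-level type theory \cite{2LTT} with the conventions of \cite[Chapter~2]{UP}.
The \emph{types} model homotopy type theory, with univalent universes $\U$ whose levels we suppress.
They lie among the \emph{exotypes}, with which they share $\Sigma$, $\Pi$, and $\one$, and an exotype isomorphic to a type is a type.
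We write $=$ for identification and $\simeq$ for equivalence, and $\equiv$ and $\cong$ for exo-equality and exo-isomorphism.
Exo-equality is reflected, so exo-equal terms are interchangeable without transport.
Heights are exo-natural numbers.

From \cite{HoTT} we use the basic properties of equivalences and contractible types (\S3.11 and Chapter~4), and the \textbf{fundamental theorem of identity types} (Theorem~5.8.2): for a type $T$, a point $x:T$, and $R:T\to\U$, a family of maps $\prod_{y:T}\big((x=y)\to R(y)\big)$ consists of equivalences if and only if $\sum_{y:T}R(y)$ is contractible.

\begin{definition}\label{def:sharp}
An exotype $I$ is \textbf{sharp} if
\begin{enumerate}
\item[(i)] for every $P:I\to\U$, the product $\prod_{K:I}P(K)$ is a type, and is contractible when every $P(K)$ is; and
\item[(ii)] it comes with a map $r:I\to RI$ to a type, such that precomposition $\prod_{z:RI}Q(z)\to\prod_{K:I}Q(rK)$ is an equivalence for every $Q:RI\to\U$.
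\end{enumerate}
\end{definition}

For families $A,B:I\to\U$ over a sharp $I$, we write $A\to B$ for the type $\prod_{K:I}(A(K)\to B(K))$.
For $u:A\to B$ we put
\[
\isEquiv(u)\df\prod_{K:I}\isEquiv(u_K),
\qquad
\Split(u)\df\prod_{K:I}\ \prod_{y:B(K)}\ \sum_{x:A(K)}(u_Kx=y).
\]
For $K:I$, let $[K]:I\to\U$ be the family $L\mapsto(rL=rK)$.

The next lemma says that function extensionality, univalence, and the Yoneda lemma hold over $I$ as they do over a type.
Its first part is also in \cite[\S2.4]{Usk}.

\begin{lemma}\label{lem:sharp}
Let $I$ be sharp and $A:I\to\U$.
\begin{enumerate}
\item Pointwise identified elements of $\prod_{K:I}A(K)$ are identified. Consequently, products over $I$ preserve propositions and equivalences.
\item The type $\sum_{B:I\to\U}\sum_{u:A\to B}\isEquiv(u)$ is contractible.
\item The map $([K]\to A)\to A(K)$ sending $g$ to $g_K(\refl)$ is an equivalence.
\end{enumerate}
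\end{lemma}

\begin{proof}
(1) Given $H_K:g_K=h_K$ for all $K$, the elements $K\mapsto(g_K,\refl)$ and $K\mapsto(h_K,H_K)$ of $\prod_K\sum_y(g_K=y)$ are identified, since this type is contractible by (i). Take first components.

(2) This type is isomorphic to $\prod_K\sum_{T:\U}(A(K)\simeq T)$, which is contractible by the univalence axiom and (i).

(3) By (ii), $A$ is identified with $Q\circ r$ for some $Q:RI\to\U$, so by transport we may take $A\equiv Q\circ r$. In
\[
\Big(\prod_{z:RI}\big((z=rK)\to Q(z)\big)\Big)\longrightarrow([K]\to A)\longrightarrow A(K),
\]
the first map is an equivalence by (ii), and the composite is one by path induction. Hence so is the second.
\end{proof}

\section{Functorial signatures and their structures}\label{sec:sig}

\begin{definition}
The exo-category $\Sig(n)$ of \textbf{functorial signatures of height $n$} is defined by recursion, starting from the terminal exo-category $\Sig(0)$.

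An object $\LL$ of $\Sig(n+1)$ is a sharp exotype $\LL_\bot$ together with an exo-functor $A\mapsto\LL'_A$ from families $\LL_\bot\to\U$ to $\Sig(n)$.
A morphism $\alpha:\LL\to\MM$ is a function $\alpha_\bot:\LL_\bot\to\MM_\bot$ together with morphisms $\alpha'_B:\LL'_{B\circ\alpha_\bot}\to\MM'_B$, exo-natural in $B:\MM_\bot\to\U$.
Identities have identity components, and composites are given by $(\beta\circ\alpha)_\bot\df\beta_\bot\circ\alpha_\bot$ and $(\beta\circ\alpha)'_C\df\beta'_C\circ\alpha'_{C\circ\beta_\bot}$.
\end{definition}

The prefix ``exo-'' means that the category, functor, and naturality laws hold up to $\equiv$.

\begin{definition}
The type $\Str(\LL)$ of \textbf{structures} and the \textbf{pullback} $\alpha^*:\Str(\MM)\to\Str(\LL)$ are $\one$ and the identity at height $0$. At positive height,
\[
\Str(\LL)\df\sum_{A:\LL_\bot\to\U}\Str(\LL'_A),
\qquad
\alpha^*(B,Y)\df\big(B\circ\alpha_\bot,\ (\alpha'_B)^*Y\big).
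\]
\end{definition}

By induction on the height, these formulas give $1^*\equiv1$ and $(\beta\circ\alpha)^*\equiv\alpha^*\circ\beta^*$.
For a map $u:A\to B$ of families over $\LL_\bot$, we abbreviate $(\LL'_u)^*$ to $u^*:\Str(\LL'_B)\to\Str(\LL'_A)$. Then
\begin{equation}\label{eq:functor}
1_A^*\equiv1,\qquad(v\circ u)^*\equiv u^*\circ v^*.
\end{equation}
For fixed $Y$, the assignment $u\mapsto u^*Y$ is a function between types, so it preserves identifications.

\begin{definition}
The type $\hom(M,N)$ of \textbf{morphisms} of $\LL$-structures is $\one$ at height $0$. At positive height,
\[
\hom\big((A,X),(B,Y)\big)\df\sum_{u:A\to B}\hom(X,u^*Y),
\]
and the identity morphism of $(A,X)$ is $(1_A,1_X)$.
\end{definition}

\section{Indiscernibility and univalence}\label{sec:indisc}

Let $\LL$ have positive height, let $M\equiv(A,X)$ be an $\LL$-structure, and let $K:\LL_\bot$.
The pointwise sum $A+[K]$ is $A$ with a joker of sort $K$ adjoined.
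Let $\iota:A\to A+[K]$ be the inclusion.
For $a:A(K)$, Lemma~\ref{lem:sharp}(3) provides $\hat a:[K]\to A$ with $\hat a_K(\refl)=a$, which is all we use about $\hat a$.
The copairing
\[
\rho_a\df\langle1_A,\hat a\rangle:A+[K]\to A
\]
satisfies $\rho_a\circ\iota\equiv1_A$. Hence, by \eqref{eq:functor},
\begin{equation}\label{eq:retract}
\iota^*\rho_a^*W\equiv W\qquad\text{for every }W:\Str(\LL'_A).
\end{equation}

\begin{definition}
Put $\partial_aM\df\rho_a^*X$. The type of \textbf{indiscernibilities} between $a,b:A(K)$ is\footnote{In \cite[Definition~16.3]{UP}, $\ap_{\iota^*}(p)$ is flanked by the identifications $\epsilon_a^{-1}$ and $\epsilon_b$ induced by the exo-equality \eqref{eq:retract}. By reflection these are reflexivities, so we leave them out.}
\[
(a\asymp b)\df\sum_{p:\partial_aM=\partial_bM}\big(\ap_{\iota^*}(p)=\refl_X\big).
\]
The map $\idtoindisc:(a=b)\to(a\asymp b)$ sends $\refl_a$ to the \textbf{identity indiscernibility} $(\refl,\refl)$.
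\end{definition}

\begin{definition}
At height $0$, every structure is \textbf{univalent}.
At positive height, $(A,X)$ is univalent if $X$ is univalent and $\idtoindisc$ is an equivalence for all $K:\LL_\bot$ and $a,b:A(K)$.
\end{definition}

\begin{example}[A type with a family]
Let $\LL_\bot\df\one$, and let $\LL'_A$ be the signature of height $1$ whose sorts are the elements of $A$.
A structure amounts to a type $A$ with a family $P:A\to\U$.
An identification $\partial_aM=\partial_bM$ amounts to a pair
\[
\phi:\prod_{x:A}\big(P(x)\simeq P(x)\big),\qquad\psi:P(a)\simeq P(b),
\]
and the coherence identifies $\phi$ with the identity.
If $A$ is a point and $P(a)$ has two elements, there are four identifications but only two indiscernibilities.
So the coherence affects how many indiscernibilities there are.
It does not affect whether there is one, since we can replace $\phi$ by the identity.
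\end{example}

The last observation holds for every signature.

\begin{lemma}\label{lem:key}
For $a,b:A(K)$ there is a function $(\partial_aM=\partial_bM)\to(a\asymp b)$.
\end{lemma}

\begin{proof}
For $Z:\Str(\LL'_{A+[K]})$, define the type
\[
C(Z)\df\sum_{p:\rho_a^*\iota^*Z=Z}\big(\ap_{\iota^*}(p)=\refl_{\iota^*Z}\big).
\]
This is well formed: by \eqref{eq:retract} with $W\df\iota^*Z$, both endpoints of $\ap_{\iota^*}(p)$ are $\iota^*Z$.
For every $c:A(K)$ we have $\iota^*\partial_cM\equiv X$, and therefore $C(\partial_cM)\equiv(a\asymp c)$.
Now transport the identity indiscernibility, an element of $C(\partial_aM)$, along the given identification.
\end{proof}

\begin{lemma}\label{lem:split}
Let $M\equiv(A,X)$ be univalent. Given $u:A\to B$, $Y:\Str(\LL'_B)$, and an identification $X=u^*Y$, we have $\Split(u)\simeq\isEquiv(u)$.
\end{lemma}

\begin{proof}
We first show that $u_Ka=u_Kb$ implies $a=b$.
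Under this assumption, the maps $u\circ\hat a$ and $u\circ\hat b$ have identified values at $\refl$, so they are identified by Lemma~\ref{lem:sharp}(3).
Thus $u\circ\rho_a$ and $u\circ\rho_b$ agree on both summands of $A+[K]$, and are identified by Lemma~\ref{lem:sharp}(1). Hence
\[
\partial_aM=\rho_a^*u^*Y\equiv(u\circ\rho_a)^*Y=(u\circ\rho_b)^*Y\equiv\rho_b^*u^*Y=\partial_bM.
\]
Lemma~\ref{lem:key} gives $a\asymp b$, and univalence of $M$ gives $a=b$.

If $s$ is a section of $u_K$, then $u_K(s(u_Ka))=u_Ka$, so $s(u_Ka)=a$ for all $a$.
Thus $\Split(u)$ implies $\isEquiv(u)$.
Conversely, $\isEquiv(u)$ makes $\Split(u)$ contractible, as it is the product of the fibers of $u$.
So $\Split(u)$ is contractible as soon as it is inhabited, and the two types are propositions that imply each other.
\end{proof}

\begin{remark}
Although we do not need it, Lemma~\ref{lem:key} also gives the full reflection statement \cite[Lemma~17.5]{UP}.
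Let $N\equiv(B,Y)$ and $X=u^*Y$, with no univalence assumed.
Lemma~\ref{lem:sharp} gives $\rho_{u_Ka}\circ(u+1)=u\circ\rho_a$, whence $(u+1)^*\partial_{u_Ka}N=\partial_aM$, and likewise for $b$.
Applying $(u+1)^*$ to the first component of an indiscernibility $u_Ka\asymp u_Kb$ thus yields $\partial_aM=\partial_bM$, and so $a\asymp b$.
\end{remark}

\section{Equivalences and the univalence principle}\label{sec:up}

\begin{definition}
For a morphism $f$ of structures, the type $\SSE(f)$ is $\one$ at height $0$. At positive height,
\[
\SSE(u,f')\df\Split(u)\times\SSE(f').
\]
The type of \textbf{split-surjective equivalences} is $(M\sse N)\df\sum_{f:\hom(M,N)}\SSE(f)$.
The map $\idtosse:(M=N)\to(M\sse N)$ sends $\refl$ to the identity morphism, with the splitting $y\mapsto(y,\refl)$ at each rank.
\end{definition}

\begin{theorem}[Univalence principle, split-surjective case]\label{thm:split}
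Let $\LL:\Sig(n)$ and let $M:\Str(\LL)$ be univalent.
Then $\idtosse:(M=N)\to(M\sse N)$ is an equivalence for every $N:\Str(\LL)$.
\end{theorem}

\begin{proof}
We use induction on $n$.
By the fundamental theorem of identity types, it is enough to show that $\sum_N(M\sse N)$ is contractible; in particular, it does not matter how $\idtosse$ is presented.
At height $0$, this type is a sum of copies of $\one$ indexed by $\one$.

At positive height, write $M\equiv(A,X)$.
With $B:\LL_\bot\to\U$, $u:A\to B$, and $Y:\Str(\LL'_B)$, we have
\begin{align*}
\sum_N(M\sse N)
&\cong\sum_{B,u,Y}(X\sse u^*Y)\times\Split(u)&&\text{by definition}\\
&\simeq\sum_{B,u,Y}(X=u^*Y)\times\Split(u)&&\text{by induction}\\
&\simeq\sum_{B,u,Y}(X=u^*Y)\times\isEquiv(u)&&\text{by Lemma~\ref{lem:split}}\\
&\simeq\sum_{Y:\Str(\LL'_A)}(X=Y)&&\text{by Lemma~\ref{lem:sharp}(2).}
\end{align*}
The second line uses that $X$ is univalent, and requires nothing of $u^*Y$.
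The last line contracts $B$, $u$, and the proof of $\isEquiv(u)$ to $A$ and its identity equivalence, and uses $1_A^*Y\equiv Y$.
The final type is a based path space, hence contractible.
\end{proof}

In the definition of equivalence, indiscernibilities must be formed in the target structure itself, and not in its pullbacks.
The recursion therefore carries along a morphism of signatures.

\begin{definition}
Let $\alpha:\LL\to\MM$ in $\Sig(n)$, let $M:\Str(\LL)$ and $N:\Str(\MM)$, and let $f:\hom(M,\alpha^*N)$.
At height $0$, put $\SE_\alpha(f)\df\one$.
At positive height, write $M\equiv(A,X)$, $N\equiv(B,Y)$, and $f\equiv(u,f')$.
Then $f':\hom(X,\beta^*Y)$ for $\beta\df\alpha'_B\circ\LL'_u$, and we put
\[
\SE_\alpha(f)\df\Big(\prod_{K:\LL_\bot}\ \prod_{y:B(\alpha_\bot K)}\ \sum_{x:A(K)}(u_Kx\asymp y)\Big)\times\SE_\beta(f'),
\]
where $\asymp$ is formed in $N$ at the sort $\alpha_\bot K$.
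For two $\LL$-structures, the type of \textbf{equivalences} is $(M\simeq N)\df\sum_{f:\hom(M,N)}\SE_1(f)$.
\end{definition}

There is a comparison map $c_{\alpha,f}:\SSE(f)\to\SE_\alpha(f)$.
It is the identity at height $0$.
At positive height, it applies $\idtoindisc:(u_Kx=y)\to(u_Kx\asymp y)$ inside the first factor and $c_{\beta,f'}$ to the second.
The canonical map $\idtoeqv:(M=N)\to(M\simeq N)$ is $\idtosse$ followed by $(f,w)\mapsto(f,c_{1,f}(w))$.
It sends $\refl$ to the identity morphism equipped with identity indiscernibilities.

\begin{theorem}[Univalence principle]\label{thm:main}
Let $\LL:\Sig(n)$ and let $M,N:\Str(\LL)$ be univalent.
Then $\idtoeqv:(M=N)\to(M\simeq N)$ is an equivalence.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:split}, it is enough to show that $c_{\alpha,f}$ is an equivalence for all $\alpha$ and $f:\hom(M,\alpha^*N)$ with $N$ univalent.
We argue by induction on the height, as in \cite[Lemma~17.10]{UP}.
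At height $0$ the map is an identity.
For univalent $N\equiv(B,Y)$, each $\idtoindisc$ is an equivalence.
Sums and products preserve equivalences (over $\LL_\bot$, by Lemma~\ref{lem:sharp}(1)), so the map on the first factor is an equivalence.
The map $c_{\beta,f'}$ on the second factor is an equivalence by induction, because $Y$ is univalent.
\end{proof}

\section{Conclusion}

We have proved both parts of Theorem~\ref{thm:intro} from the definitions.
The coherence in an indiscernibility is needed for $a\asymp b$ to have the right homotopy type.
The Univalence Principle, however, only asks us to produce an element of that type, and for this a transport suffices.

Two matters lie outside this paper.
\begin{itemize}
\item We do not address the question, raised in \cite{UP}, of weak equivalences, whose components are merely surjective.
Lemma~\ref{lem:split} does use the section: a surjective map with $ua=ub\to a=b$ need not be an equivalence, as $\one\to S^1$ shows.
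\item The proof has not been checked by machine.
Uskuplu's Agda library \cite{Usk}, which includes sharp exotypes, would be a natural setting for doing so.
\end{itemize}

\end{document}
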